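\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pc}{\mathbf{c}}
\newcommand{\pe}{\mathbf{e}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title{Sumset inequalities for free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Voiculescu's free entropy $\chi$ is submodular under free
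additive convolution. This is the free analog of the Kaimanovich--Vershik
inequality, and we determine its cases of equality. We also prove a concavity
inequality whose simplest case is $2\chi(X+Y)\ge\chi(X+X')+\chi(Y+Y')$, where
primes denote free copies. It refines the free Shannon--Stam inequality and
gives the sharp sum--difference inequality $\chi(X+X')\le\chi(X-X')$, which is
false for Shannon entropy. Analogous results hold for products of free
unitaries.
\end{abstract}

\maketitle

\section*{Introduction}

Inequalities for the entropy of sums of independent random variables come in
two families. The first consists of comparisons with the Gaussian law, such as
the entropy power inequality and the monotonicity of entropy in the central
limit theorem. The second parallels the sumset estimates of additive
combinatorics (see \cite{KM,MMT,T}). Its basic member is the submodularity
inequality
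\begin{equation}\label{KV}
h(X+Y+Z)+h(Z)\le h(X+Z)+h(Y+Z),
\end{equation}
due to Kaimanovich and Vershik \cite{KV} for discrete variables and to Madiman
\cite{M} for differential entropy. Among its consequences are the entropic
Pl\"unnecke--Ruzsa inequalities and the bound
$h(X+X')-h(X)\le 2\big(h(X-X')-h(X)\big)$ for an independent copy $X'$ of $X$.
The factor $2$ cannot be lowered to $1$: Lapidoth and Pete \cite{LP} showed that
$h(X+X')$ may exceed $h(X-X')$ by any amount.

In free probability the role of $h$ is played by Voiculescu's free entropy
\cite{V1,V2}. For a selfadjoint variable $X$ with law $\mu$ it is given by
$$\chi(X)=L(\mu)+\tfrac34+\tfrac12\log 2\pi,\qquad
L(\mu)=\iint\log|s-t|\,d\mu(s)\,d\mu(t)\in[-\infty,\infty).$$
The first family has been carried over to this setting. The free entropy power
inequality is due to Szarek and Voiculescu \cite{SV}, the free Stam inequality
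to Voiculescu \cite{V5}, and monotonicity to Shlyakhtenko \cite{Sh}, with an
extension to fractional convolution powers by Shlyakhtenko and Tao \cite{ST}.
For the second family we know of no such results. A version of \eqref{KV} for
quantum convolution was obtained recently by Goodarzi \cite{Go}, but we have not
found an answer to either of the following questions in the literature.

\begin{problem}\label{pb}
Is $\chi$ submodular on sums of free variables? How do the free entropies of the
sum and the difference of two free copies of a variable compare?
\end{problem}

We answer both. Until \S 4, variables are bounded selfadjoint elements of a
tracial $W^*$-probability space, measures are compactly supported probability
measures on $\bR$, and the terms of every sum are free. A prime denotes a free
copy. For real $t\ge1$ we write $\mu^{\boxplus t}$ for the free convolution
power of $\mu$ \cite{NS}, and $X^{\boxplus t}$ for a variable with this law. Let
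$\bH$ be the upper half-plane and set
$$G_\mu(z)=\int\frac{d\mu(s)}{z-s},\qquad F_\mu(z)=\frac1{G_\mu(z)},
\qquad z\in\bH.$$
Recall that $\im F_\mu(z)\ge\im z$, with strict inequality unless $\mu$ is a
point mass, and that $F_\mu(z)-z$ is bounded on $\{\im z\ge\ve\}$ for each
$\ve>0$. Our proofs rest on analytic subordination. Part (i) below is due to
Voiculescu \cite{V1} and Biane \cite{Bi} (see also \cite{BB2}), and part (ii) to
Belinschi and Bercovici \cite{BB1}.

\begin{theorem}\label{sub}
Let $\mu,\nu$ be measures and let $t\ge1$. There are holomorphic maps
$\om_1,\om_2,\om:\bH\to\bH$ such that for all $z\in\bH$
\begin{enumerate}
\item[(i)] $F_{\mu\boxplus\nu}(z)=F_\mu(\om_1(z))=F_\nu(\om_2(z))
=\om_1(z)+\om_2(z)-z$;
\item[(ii)] $F_{\mu^{\boxplus t}}(z)=F_\mu(\om(z))$ and
$z=t\om(z)-(t-1)F_\mu(\om(z))$.
\end{enumerate}
\end{theorem}

In \S 1 we attach to $\mu$ and $w\in\bH$ the imaginary parts of the solutions of
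$F_\mu(z)=w$. After normalization these numbers behave under free convolution
exactly as the masses of atoms do, and free entropy is an integral over $w$ of
the sum of their squares (Theorem~\ref{main}). Linear entropy inequalities thus
follow from inequalities for sequences of positive numbers.

In \S 2 we prove \eqref{KV} for $\chi$, find its cases of equality
(Theorem~\ref{submod}), and deduce Pl\"unnecke--Ruzsa inequalities
(Corollary~\ref{PR}).

In \S 3 we show that
$$\chi(X_1+\dots+X_n)\ge\sum_{i=1}^n\la_i\,\chi\big(X_i^{\boxplus 1/\la_i}\big)$$
for positive weights with sum $1$ none of which exceeds $\frac12$
(Theorem~\ref{conc}). The threshold $\frac12$ is optimal. As a consequence
$\chi(X+X')\le\chi(X-X')$ for every $X$ (Corollary~\ref{sd}). One might expect
to reach submodularity also by applying \eqref{KV} to random matrices. The
results of \S 3 have no classical counterpart to which such an argument could
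appeal.

Products of free unitaries are treated in \S 4. In \S 5 we remove the
boundedness assumption from the inequalities and list some questions, among them
the case of several variables, which our method does not reach.

\section{Profiles and logarithmic energy}

The atoms of $\mu\boxplus\nu$ have masses $\mu(\{s\})+\nu(\{s'\})-1$, whenever
these numbers are positive \cite{BV2}. Those of $\mu^{\boxplus t}$ have masses
$1-t(1-\mu(\{s\}))$, with the same proviso \cite{BB1}. We turn these two rules
into a definition. As usual, $x_+=\max(x,0)$.

\begin{definition}\label{prof}
A \emph{profile} is an at most countable, possibly empty, unordered family
$\pa=(a_i)$ of positive numbers with $|\pa|:=\sum_ia_i\le1$. Entries equal to
zero are always discarded. For profiles $\pa,\pb$ and numbers $t\ge1$,
$0<h\le1$ we set
$$\pa\boxplus\pb=\big((a_i+b_j-1)_+\big)_{i,j},\qquad
\pa^{\boxplus t}=\big((1-t(1-a_i))_+\big)_i,$$
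$$\pa[h]=\big(h^{-1}(a_i+h-1)_+\big)_i,\qquad Q(\pa)=\sum_ia_i^2.$$
\end{definition}

These operations produce profiles. For $\pa^{\boxplus t}$ this is clear. For the
other two it follows from
\begin{equation}\label{mass}
\sum_i(a_i+h-1)_+\le h.
\end{equation}
Indeed, any $N\ge1$ positive terms on the left add up to at most $1-N(1-h)$.
Considering $N=0$, $N=1$ and $N\ge2$ separately, we also see that \eqref{mass}
is strict if $h<1$ and all $a_i<1$.

Call $1-a_i$ the \emph{defect} of the entry $a_i$. The three operations add
defects, multiply them by $t$, and divide them by $h$, respectively, and then
discard the entries of defect at least $1$. No operation decreases a defect, so
the discarding can be postponed to the end of any computation. Hence $\boxplus$
is commutative and associative, and
\begin{equation}\label{red}
\begin{gathered}
(\pa\boxplus\pb)[h]=\pa[h]\boxplus\pb[h],\qquad
(\pa^{\boxplus t})[h]=(\pa[h])^{\boxplus t},\\
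Q(\pa\boxplus\pc)=\sum_kc_k^2\,Q(\pa[c_k]).
\end{gathered}
\end{equation}
The defects of two different entries of a profile add up to at least $1$. For an
integer $n$ the profile $\pa^{\boxplus n}$ is therefore the $n$-fold sum
$\pa\boxplus\dots\boxplus\pa$.

\begin{definition}
For $w\in\bH$ let $P_\mu(w)$ be the set of solutions $z\in\bH$ of $F_\mu(z)=w$,
and put
$$\pa_\mu(w)=\Big(\frac{\im z}{\im w}\Big)_{z\in P_\mu(w)}.$$
\end{definition}

For $\ve>0$ we use the regularized energy
$$L_\ve(\mu)=\iint\log|s-t+2i\ve|\,d\mu(s)\,d\mu(t),$$
which is finite and decreases to $L(\mu)$ as $\ve\downarrow0$. Let $\pe_\ve(w)$
be the profile with the single entry $(1-\ve/\im w)_+$. Finally, let $dA$ denote
area measure and put $dm(w)=(\im w)^2|w|^{-4}\,dA(w)$ on $\bH$.

\begin{theorem}\label{main}
Let $\mu,\nu,\mu_1,\dots,\mu_N$ be measures.
\begin{enumerate}
\item[(i)] For every $w\in\bH$ the family $\pa_\mu(w)$ is a profile.
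\item[(ii)] For every $w\in\bH$ and $t\ge1$ one has
$\pa_{\mu\boxplus\nu}(w)=\pa_\mu(w)\boxplus\pa_\nu(w)$ and
$\pa_{\mu^{\boxplus t}}(w)=\pa_\mu(w)^{\boxplus t}$.
\item[(iii)] If $\ve>0$ and $\al_1,\dots,\al_N$ are real numbers with sum zero,
then
$$\sum_j\al_jL_\ve(\mu_j)=-\frac2\pi\lim_{\rho\to\infty}\int_{|w|<\rho}
\sum_j\al_j\,Q\big(\pa_{\mu_j}(w)\boxplus\pe_\ve(w)\big)\,dm(w).$$
\end{enumerate}
\end{theorem}

Part (i) is a boundary form of Littlewood's inequality for the Nevanlinna
counting function. Part (iii) combines a Littlewood--Paley identity with a
non-univalent change of variables, a device familiar from the theory of
composition operators \cite{Sha}. The fixed point description of subordination
used in part (ii) comes from \cite{BB1,BB2}.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: The total mass.} Let $z_1,\dots,z_r$ be distinct points of
$P_\mu(w)$. The function $(F_\mu-w)/(F_\mu-\bar w)$ is bounded by $1$ on $\bH$
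and vanishes at these points, so
$$\left|\frac{F_\mu(iy)-w}{F_\mu(iy)-\bar w}\right|^2\le
\prod_{j=1}^r\left|\frac{iy-z_j}{iy-\bar z_j}\right|^2,\qquad y>0.$$
As $y\to\infty$ the left side is $1-4y^{-1}\im w+o(y^{-1})$ and the right side is
$1-4y^{-1}\sum_j\im z_j+o(y^{-1})$. Thus $\sum_j\im z_j\le\im w$, which
gives (i).

\emph{Step 2: The convolution rules.} By Theorem~\ref{sub}\,(i), the map
$z\mapsto(\om_1(z),\om_2(z))$ sends $P_{\mu\boxplus\nu}(w)$ into the set
$$\big\{(z_1,z_2)\in P_\mu(w)\times P_\nu(w)\mid z_1+z_2-w\in\bH\big\}.$$
It is injective because $z=\om_1(z)+\om_2(z)-w$. To see that it is onto, take
$(z_1,z_2)$ in this set and put $z=z_1+z_2-w$. Write $H_\mu(\ze)=F_\mu(\ze)-\ze$.
Then $z_2=z+H_\mu(z_1)$ and $z_1=z+H_\nu(z_2)$, so $z_1$ is a fixed point of
$$\ze\longmapsto z+H_\nu\big(z+H_\mu(\ze)\big).$$
By Theorem~\ref{sub}\,(i) the point $\om_1(z)$ is also fixed. This holomorphic
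self-map of $\bH$ is not the identity, since its values have imaginary part at
least $\im z$. By the Schwarz lemma it has at most one fixed point. Hence
$\om_1(z)=z_1$, $F_{\mu\boxplus\nu}(z)=w$ and $\om_2(z)=z_2$. Taking imaginary
parts in $z=z_1+z_2-w$ gives the first rule in (ii).

In the same way, $\om$ maps $P_{\mu^{\boxplus t}}(w)$ injectively into the set of
those $z_1\in P_\mu(w)$ for which $z:=tz_1-(t-1)w$ lies in $\bH$. For any such
$z_1$, both $z_1$ and $\om(z)$ are fixed by
$\ze\mapsto z/t+(1-1/t)F_\mu(\ze)$. This self-map of $\bH$ is not the identity
either, so $\om(z)=z_1$. The second rule follows.

\emph{Step 3: The energy.} Let $\hat\mu(\xi)=\int e^{-i\xi s}d\mu(s)$. Since
$G_\mu(z)=-i\int_0^\infty e^{i\xi z}\hat\mu(\xi)\,d\xi$, Plancherel's theorem
gives
$$\int_\bR|G_\mu'(x+iy)|^2\,dx
=2\pi\int_0^\infty\xi^2e^{-2y\xi}|\hat\mu(\xi)|^2\,d\xi.$$
On the other hand,
$\frac{d}{dy}L_y(\mu)=2\int_0^\infty e^{-2y\xi}|\hat\mu(\xi)|^2d\xi$. So the
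function $u(y)=\sum_j\al_jL_y(\mu_j)$ satisfies
$$u'''(y)=\frac4\pi\int_\bR\sum_j\al_j|G_{\mu_j}'(x+iy)|^2\,dx.$$
For large $y$ the difference $L_y(\mu_j)-\log2y$ is a convergent power series in
$y^{-2}$ without constant term. As $\sum_j\al_j=0$, the functions $u$, $yu'$ and
$y^2u''$ tend to zero at infinity. Two integrations by parts yield
\begin{equation}\label{area}
u(\ve)=-\frac12\int_\ve^\infty(y-\ve)^2u'''(y)\,dy
=-\frac2\pi\int_\bH(\im z-\ve)_+^2\sum_j\al_j|G_{\mu_j}'(z)|^2\,dA(z).
\end{equation}
The last integral converges absolutely, because the sum in it is $O(|z|^{-5})$.

Now let $\mu$ be one of the $\mu_j$. Since $|G_\mu'|^2=|F_\mu'|^2|F_\mu|^{-4}$,
the substitution $w=F_\mu(z)$ gives
\begin{align*}
\int_{|F_\mu(z)|<\rho}(\im z-\ve)_+^2|G_\mu'(z)|^2\,dA(z)
&=\int_{|w|<\rho}\ \sum_{z\in P_\mu(w)}(\im z-\ve)_+^2\,\frac{dA(w)}{|w|^4}\\
&=\int_{|w|<\rho}Q\big(\pa_\mu(w)\boxplus\pe_\ve(w)\big)\,dm(w).
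\end{align*}
Multiplicities play no role here, as $F_\mu$ has only countably many critical
values. Within $\{\im z\ge\ve\}$, the regions $\{|F_\mu(z)|<\rho\}$ and
$\{|z|<\rho\}$ differ only inside an annulus of bounded width around
$|z|=\rho$. This annulus has area $O(\rho)$, and on it the integrand on the left
is $O(\rho^{-2})$. Replacing one region by the other therefore changes the
integral by $O(\rho^{-1})$. Together with \eqref{area} this proves (iii).
\end{proof}

\section{Submodularity}

Here is the answer to the first question in Problem~\ref{pb}.

\begin{theorem}\label{submod}
If $X,Y,Z$ are free, then
\begin{equation}\label{fKV}
\chi(X+Y+Z)+\chi(Z)\le\chi(X+Z)+\chi(Y+Z).
\end{equation}
When $\chi(Z)>-\infty$, equality holds if and only if $X$ or $Y$ is a scalar.
\end{theorem}

We first establish the corresponding statement about profiles.

\begin{lemma}\label{l1}
Any two profiles satisfy $Q(\pa)+Q(\pb)\le1+Q(\pa\boxplus\pb)$. The inequality
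is strict if $|\pa|<1$ and $|\pb|<1$.
\end{lemma}

\begin{proof}
If no entry of $\pa$ or $\pb$ exceeds $\frac12$, then
$Q(\pa)+Q(\pb)\le\frac12(|\pa|+|\pb|)$ and both claims follow. Otherwise we may
assume that the largest of all the entries is $a_1=1-d$, where $0\le d<\frac12$.
The other entries of $\pa$ add up to at most $d$, so
\begin{equation}\label{qa}
Q(\pa)\le(1-d)^2+d^2,
\end{equation}
with strict inequality if $|\pa|<1$. Next we claim that
$\sum_j(b_j-d)_+\le1-2d$. If at most one term is positive, this follows from
$b_j\le1-d$. If at least two are positive, it follows from $|\pb|\le1$. For
$x\ge0$ one has $x^2-(x-d)_+^2\le d\big(x+(x-d)_+\big)$. Since
$Q(\pa\boxplus\pb)\ge\sum_j(b_j-d)_+^2$, we obtain
$$Q(\pb)-Q(\pa\boxplus\pb)\le d\Big(|\pb|+\sum_j(b_j-d)_+\Big)\le2d(1-d).$$
Adding this to \eqref{qa} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{submod}]
We write $L_\ve(X)$, $\pa_X$ and $F_X$ for the objects attached to the law
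of $X$.

\emph{Step 1: The inequality.} Fix $w\in\bH$ and $\ve\ge0$. Put $\pa=\pa_X(w)$,
$\pb=\pa_Y(w)$ and $\pc=\pa_Z(w)\boxplus\pe_\ve(w)$, where $\pe_0(w)=(1)$. By
\eqref{red} and Lemma~\ref{l1},
\begin{align*}
D_\ve(w):={}&Q(\pc)+Q(\pa\boxplus\pb\boxplus\pc)-Q(\pa\boxplus\pc)
-Q(\pb\boxplus\pc)\\
={}&\sum_kc_k^2\Big(1+Q\big(\pa[c_k]\boxplus\pb[c_k]\big)-Q(\pa[c_k])
-Q(\pb[c_k])\Big)\ge0.
\end{align*}
For $\ve>0$, Theorem~\ref{main} therefore gives
\begin{equation}\label{def}
L_\ve(X+Z)+L_\ve(Y+Z)-L_\ve(X+Y+Z)-L_\ve(Z)=\frac2\pi\int_\bH D_\ve\,dm\ge0.
\end{equation}
Moving the last two energies to the other side and letting $\ve\downarrow0$ we
get \eqref{fKV}. The same argument, applied to the inequality
$Q(\pa\boxplus\pc)\le Q(\pc)$, recovers the known fact that
$\chi(X+Z)\ge\chi(Z)$.

\emph{Step 2: The cases of equality.} If $X$ or $Y$ is a scalar, equality holds
because $\chi$ is translation invariant. Suppose that neither is a scalar and
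that $\chi(Z)>-\infty$. Then $Z$ is not a scalar, and all four entropies are
finite by Step 1. As $\ve\downarrow0$ each of the four terms of $D_\ve(w)$
converges to the corresponding term of $D_0(w)$, by monotone convergence. By
\eqref{def} and Fatou's lemma, the two sides of \eqref{fKV} differ by at least
$\frac2\pi\int D_0\,dm$.

Let $w$ lie in the open set $F_Z(\bH)$ and take $\ve=0$. Then $\pc$ is not empty,
and all entries of $\pa$, $\pb$ and $\pc$ are less than $1$. The strict form of
\eqref{mass} shows that $|\pa[c_k]|<1$ and $|\pb[c_k]|<1$. Hence $D_0(w)>0$ by
Lemma~\ref{l1}, and \eqref{fKV} is strict.
\end{proof}

The usual consequences of submodularity (compare \cite{KM,MMT}) are now
available in the free setting.

\begin{corollary}\label{PR}
Let $Z,X_1,\dots,X_n$ be free with $\chi(Z)>-\infty$. For
$S\subseteq\{1,\dots,n\}$ set
$f(S)=\chi\big(Z+\sum_{i\in S}X_i\big)-\chi(Z)$. If the numbers $\al_S\ge0$
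satisfy $\sum_{S\ni i}\al_S\ge1$ for every $i$, then
$$f(\{1,\dots,n\})\le\sum_S\al_Sf(S).$$
In particular, if $\chi(Z+X_i)\le\chi(Z)+\log K_i$ for all $i$, then
$$\chi(Z+X_1+\dots+X_n)\le\chi(Z)+\log(K_1\cdots K_n).$$
\end{corollary}

\begin{proof}
The increments $g_i=f(\{1,\dots,i\})-f(\{1,\dots,i-1\})$ are non-negative. For
$i\in S$, Theorem~\ref{submod} gives
$$f(S\cap\{1,\dots,i\})-f(S\cap\{1,\dots,i-1\})\ge g_i.$$
Thus $f(S)\ge\sum_{i\in S}g_i$. Multiply by $\al_S$ and sum over $S$.
\end{proof}

\section{Concavity and the sum--difference inequality}

The $R$-transform of $X^{\boxplus t}$ is $t$ times that of $X$. In the next
theorem, the $R$-transform of the variable on the left is therefore a convex
combination of those of the variables on the right.

\begin{theorem}\label{conc}
Let $\la_1,\dots,\la_n\in(0,\frac12]$ have sum $1$. If $X_1,\dots,X_n,Z$ are
free, then
\begin{equation}\label{jensen}
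\chi(X_1+\dots+X_n+Z)\ge\sum_{i=1}^n\la_i\,
\chi\big(X_i^{\boxplus1/\la_i}+Z\big).
\end{equation}
\end{theorem}

The case $Z=0$ is allowed. For profiles with one entry the required inequality
is just the convexity of $x\mapsto(1-x)_+^2$. The restriction on the weights is
needed to absorb the remaining entries.

\begin{lemma}\label{l2}
If $0<\la\le\frac12$, $0\le d\le\frac12$ and $s\ge0$, then
$$(1-d-s)_+^2+(d-s)_+^2\le\frac{(\la-d)_+^2}{\la}+\frac{(1-\la-s)_+^2}{1-\la}.$$
\end{lemma}

\begin{proof}
If $d\le s$, the second term on the left vanishes and the claim follows from the
Cauchy--Schwarz inequality. If $s<d\le\la$, no positive part truncates, and
$$\frac{(\la-d)^2}{\la}+\frac{(1-\la-s)^2}{1-\la}-(1-d-s)^2
=\frac{\big((1-\la)d-\la s\big)^2}{\la(1-\la)}
\ge\frac{1-\la}{\la}(d-s)^2\ge(d-s)^2.$$
It remains to consider $d>d_0:=\max(s,\la)$. On $[d_0,\frac12]$ the right side is
constant in $d$, while the left side has derivative $-2(1-2d)\le0$. The claim
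thus follows from its validity at $d=d_0$, which is covered by the first two
cases.
\end{proof}

\begin{lemma}\label{l3}
If $\la_1,\dots,\la_n$ are as in Theorem~\ref{conc}, then any profiles
$\pa_1,\dots,\pa_n$ satisfy
$$Q(\pa_1\boxplus\dots\boxplus\pa_n)\le
\sum_{i=1}^n\la_i\,Q\big(\pa_i^{\boxplus1/\la_i}\big).$$
\end{lemma}

\begin{proof}
We may assume that no $\pa_i$ is empty, since otherwise the left side vanishes.
Select a largest entry of each $\pa_i$ and let $d_i$ be its defect. Relabel so
that $d_1=\max_id_i$, and put
$$\la=\la_1,\qquad d=\min(d_1,\tfrac12),\qquad s=d_2+\dots+d_n.$$
Every other entry of $\pa_i$ has defect at least $1-d_i\ge1-d_1$, and every entry
of $\pa_1$ has defect at least $d_1$. So only the selected entries of
$\pa_2,\dots,\pa_n$ contribute to $\pa_1\boxplus\dots\boxplus\pa_n$. Writing
$\pa_1=(x_j)$, we claim that
\begin{equation}\label{left}
Q(\pa_1\boxplus\dots\boxplus\pa_n)=\sum_j(x_j-s)_+^2\le(1-d-s)_+^2+(d-s)_+^2.
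\end{equation}
If $d_1\le\frac12$, the selected entry of $\pa_1$ gives the first term on the
right. The other entries add up to at most $d$, and $x\mapsto(x-s)_+^2$ is
increasing and superadditive on $[0,\infty)$. If $d_1>\frac12$, then all
$x_j\le\frac12$, and convexity gives $(x_j-s)_+^2\le2x_j(\frac12-s)_+^2$. In both
cases \eqref{left} follows.

For the other side we keep only the selected entries. Jensen's inequality,
applied to the terms with $i\ge2$, gives
$$\sum_i\la_iQ\big(\pa_i^{\boxplus1/\la_i}\big)\ge
\sum_i\la_i\Big(1-\frac{d_i}{\la_i}\Big)_+^2\ge
\frac{(\la-d_1)_+^2}{\la}+\frac{(1-\la-s)_+^2}{1-\la}.$$
Here $(\la-d_1)_+=(\la-d)_+$ because $\la\le\frac12$. Lemma~\ref{l2} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Fix $\ve>0$ and $w\in\bH$. Let $\pa_i=\pa_{X_i}(w)$ and
$\pc=\pa_Z(w)\boxplus\pe_\ve(w)$. Apply Lemma~\ref{l3} to
$\pa_1[c_k],\dots,\pa_n[c_k]$, multiply by $c_k^2$ and sum over $k$. By
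\eqref{red} the result is
\begin{equation}\label{pw}
Q(\pa_1\boxplus\dots\boxplus\pa_n\boxplus\pc)\le
\sum_i\la_i\,Q\big(\pa_i^{\boxplus1/\la_i}\boxplus\pc\big).
\end{equation}
Theorem~\ref{main} turns this into \eqref{jensen} with $L_\ve$ in place of
$\chi$. Now let $\ve\downarrow0$.
\end{proof}

\begin{remark}
Inequality \eqref{jensen} fails for every vector of positive weights with sum $1$
and $\frac12<\la_1<1$. Fix a small $c>0$. Let $X_1$ have two atoms, of masses
$1-c\la_1$ and $c\la_1$. For $i\ge2$ let $X_i$ have exactly one atom, of mass
$1-c\la_i$. By the rules recalled in \S 1, each $X_i^{\boxplus1/\la_i}$ has a
single atom, of mass $1-c$, whereas $X_1+\dots+X_n$ has atoms of masses $1-c$ and
$c(2\la_1-1)$. If $S$ is semicircular, then $\chi(X+\delta S)/\log\delta$ tends,
as $\delta\downarrow0$, to the sum of the squared masses of the atoms of $X$
\cite[\S 6]{V2}. Hence \eqref{jensen} is violated for $Z=\delta S$ and small
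$\delta$.
\end{remark}

Two equal weights suffice for the second question in Problem~\ref{pb}.

\begin{corollary}\label{sd}
For free $X$ and $Y$ one has
$$\chi(X+X')+\chi(Y+Y')\le2\chi(X+Y).$$
In particular, every $X$ satisfies
$$\chi(X+X')\le\chi(X-X'),$$
with equality when the law of $X$ is symmetric.
\end{corollary}

\begin{proof}
Take $n=2$, $\la_1=\la_2=\frac12$ and $Z=0$ in Theorem~\ref{conc}. For the second
inequality let $Y$ be a free copy of $-X$, and note that
$\chi(Y+Y')=\chi(X+X')$.
\end{proof}

By \cite{LP}, both inequalities are false for Shannon entropy, even up to an
additive constant.

For $\chi(X)>-\infty$ and $t\ge1$ consider the entropy jump
$$J_t(X)=\chi\big(t^{-1/2}X^{\boxplus t}\big)-\chi(X).$$
It is non-negative by \cite{Sh,ST}. The free Shannon--Stam inequality, which is
the linear form of the entropy power inequality of \cite{SV}, says that the left
side in the next corollary is non-negative. Applying Theorem~\ref{conc} to the
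variables $\sqrt{\la_i}X_i$, with $Z=0$, we obtain a remainder term.

\begin{corollary}
Let $X_1,\dots,X_n$ be free with finite free entropies, and let
$\la_1,\dots,\la_n\in(0,\frac12]$ have sum $1$. Then
$$\chi\Big(\sum_i\sqrt{\la_i}\,X_i\Big)-\sum_i\la_i\chi(X_i)\ge
\sum_i\la_i\,J_{1/\la_i}(X_i).$$
\end{corollary}

Equality holds here when the weights are equal and the $X_i$ have a common law.
Thus any lower bound for the entropy in the free central limit theorem with
identically distributed summands yields one for summands with different laws.

\section{Products of free unitaries}

The free entropy of a unitary $U$ is the logarithmic energy of its law $\mu$ on
the unit circle \cite{HP}. In terms of the moments $m_k=\int\ze^kd\mu(\ze)$ it
equals
$$L(U)=L(\mu)=-\sum_{k\ge1}\frac{|m_k|^2}{k}\in[-\infty,0].$$
The law of a product of free unitaries is the free multiplicative convolution
$\boxtimes$ of the laws of the factors, and does not depend on their order.

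\begin{theorem}\label{unit}
If $U,V,W$ are free unitaries, then
$$L(UVW)+L(W)\le L(UW)+L(VW).$$
If $n\ge2$ and $U_1,\dots,U_n$ are free unitaries with laws $\mu_1,\dots,\mu_n$,
then
$$L(U_1\cdots U_n)\ge\frac1n\sum_{i=1}^nL\big(\mu_i^{\boxtimes n}\big).$$
In particular, $L(UU')\le L(U^*U')$ for a free copy $U'$ of $U$.
\end{theorem}

\begin{proof}
Put $L_\ve(\mu)=-\sum_ke^{-2k\ve}|m_k|^2/k$. This decreases to $L(\mu)$ as
$\ve\downarrow0$, so it is enough to prove the first two inequalities for
$L_\ve$. Both $L_\ve$ and $\boxtimes$ are weakly continuous. We may therefore
assume that all the given laws, and hence all their convolutions, have non-zero
first moment.

\emph{Step 1: Profiles.} On the unit disk $\bD$ let $\psi_\mu(z)=\sum_{k\ge1}
m_kz^k$ and $\eta_\mu=\psi_\mu/(1+\psi_\mu)$. Then $\eta_\mu$ is a self-map of
$\bD$ that fixes $0$. For $w\in\bD\setminus\{0\}$ set
$$\pa_\mu(w)=\Big(\frac{\log|z|}{\log|w|}\Big)_{z:\ \eta_\mu(z)=w}.$$
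Jensen's formula for $(w-\eta_\mu)/(1-\bar w\eta_\mu)$ shows that this is a
profile. By \cite{Bi,BB2} there are holomorphic self-maps $\om_1,\om_2$ of $\bD$
that fix $0$ and satisfy
$$\eta_{\mu\boxtimes\nu}=\eta_\mu\circ\om_1=\eta_\nu\circ\om_2,\qquad
\om_1(z)\om_2(z)=z\,\eta_{\mu\boxtimes\nu}(z).$$
So $z\mapsto(\om_1(z),\om_2(z))$ maps the solutions of
$\eta_{\mu\boxtimes\nu}(z)=w$ injectively to pairs $(z_1,z_2)$ with
$\eta_\mu(z_1)=\eta_\nu(z_2)=w$ and $|z_1z_2|<|w|$.

Conversely, given such a pair, put $z=z_1z_2/w$ and
$K_\mu(\ze)=\eta_\mu(\ze)/\ze$. The map
$\ze\mapsto zK_\nu\big(zK_\mu(\ze)\big)$ sends $\bD$ into $\{|\ze|\le|z|\}$, so it
has at most one fixed point. It fixes both $z_1$ and $\om_1(z)$. Hence
$\om_1(z)=z_1$, $\eta_{\mu\boxtimes\nu}(z)=w$ and $\om_2(z)=z_2$. Taking
logarithms of moduli in $z=z_1z_2/w$ we find that
$$\pa_{\mu\boxtimes\nu}(w)=\pa_\mu(w)\boxplus\pa_\nu(w).$$

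\emph{Step 2: The energy.} Write $\ell(z)=-\log|z|$, and let $\pe_\ve(w)$ now have
the single entry $(1-\ve/\ell(w))_+$. We integrate in polar coordinates and then
substitute $w=\eta_\mu(z)$, using $\psi_\mu'=\eta_\mu'/(1-\eta_\mu)^2$. This gives
$$-\frac\pi2L_\ve(\mu)=\int_\bD(\ell(z)-\ve)_+^2|\psi_\mu'(z)|^2\,dA(z)
=\int_\bD Q\big(\pa_\mu(w)\boxplus\pe_\ve(w)\big)\,
\frac{\ell(w)^2\,dA(w)}{|1-w|^4}.$$
The first inequality of the theorem now follows from the bound $D_\ve\ge0$ in the
proof of Theorem~\ref{submod}, which holds for arbitrary profiles. The second
follows from \eqref{pw} with $\la_i=1/n$ and $\pc=\pe_\ve(w)$. For the last
assertion take $n=2$, $U_1=U^*$ and $U_2=U'$.
\end{proof}

\section{Related topics and open problems}

\subsection{Unbounded variables}

Inequalities \eqref{fKV} and \eqref{jensen} hold for all laws with
$\int\log(1+|s|)\,d\mu(s)<\infty$. To see this, replace each law by its image
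under $s\mapsto\max(-N,\min(s,N))$. As $N\to\infty$ the resulting free
convolutions and powers converge weakly \cite{BV1}. The power $\mu^{\boxplus t}$
is the law of $t$ times a compression by a free projection of trace $1/t$
\cite{NS}. Comparing traces of spectral projections, one gets
\begin{gather*}
(\mu\boxplus\nu)(\{|s|>2R\})\le\mu(\{|s|>R\})+\nu(\{|s|>R\}),\\
\mu^{\boxplus t}(\{|s|>tR\})\le t\,\mu(\{|s|>R\}).
\end{gather*}
Thus $\log(1+|s|)$ is uniformly integrable along each approximating sequence, and
the values of $L_\ve$ converge. We proved both inequalities for $L_\ve$, so we may
let $N\to\infty$ and then $\ve\downarrow0$.

\subsection{Several variables and Fisher information}

Our argument depends on the scalar Cauchy transform and says nothing about
non-commuting tuples. In one variable it does not control the free Fisher
information $\Phi$ either. Lemma~\ref{l1} is false with $|\cdot|$ in place of
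$Q$, as $\pa=\pb=(\frac12,\frac12)$ shows.

\begin{problem}
Do Theorem~\ref{submod} and Corollary~\ref{sd} hold for free tuples, with the
microstates or the non-microstates free entropy? For single free variables, is
it true that $\Phi(X+Y+Z)+\Phi(Z)\ge\Phi(X+Z)+\Phi(Y+Z)$?
\end{problem}

\subsection{Polynomials with real zeros}

For monic real-rooted polynomials of degree $n$ and the finite free convolution
$\boxplus_n$, the logarithm of the discriminant takes the place of free entropy.
The Stam and entropy power inequalities in this setting were proved by
Garza-Vargas, Srivastava and Stier \cite{GSS}. Theorem~\ref{submod} and
Corollary~\ref{sd} suggest two further inequalities, which we have not been able
to prove.

\begin{problem}
Do all monic real-rooted polynomials $p,q,r$ of degree $n$ satisfy
\begin{gather*}
\Disc(p\boxplus_nq\boxplus_nr)\Disc(r)\le
\Disc(p\boxplus_nr)\Disc(q\boxplus_nr),\\
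\Disc(p\boxplus_np)\Disc(q\boxplus_nq)\le\Disc(p\boxplus_nq)^2\,?
\end{gather*}
\end{problem}

\end{document}
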